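\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\IPA}{\mathsf{IA}_{\sslash}}
\newcommand{\IA}{\mathsf{IA}}
\newcommand{\PCF}{\mathsf{PCF}}
\newcommand{\PCFpar}{\mathsf{PCF}_{\sslash}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\oc}{{!}}
\newcommand{\imc}{\rightarrowtriangle}
\newcommand{\Strat}{\mathsf{Strat}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\at}{\mathsf{at}}

\title{Parallelism and Interference in Game Semantics, One Run at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

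\begin{document}

\begin{abstract}
Castellan and Clairambault proved that one category of causal strategies,
restricted by conditions called parallel innocence and sequentiality, is
intensionally fully abstract for the four languages obtained by adding to
$\PCF$ parallelism, interference, both, or neither. Their proof links the
model to several others, imports three classical full abstraction theorems,
and proves a factorization theorem for parallel innocent strategies.

We give a much shorter proof that stays inside the model. From one successful
run of a test we build a context that can replay this run, and that succeeds
only when the test does. With interference, the context numbers its moves
with a shared counter. Without it, the context is read off the test by
scheduling its events in an arbitrary order. The second construction only
needs the test to be deterministic, visible and well-bracketed.
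\end{abstract}

\maketitle

\section*{Introduction}

What can a test learn about a program? A denotational model has tests of its
own, its morphisms into the unit type, and most of them are not programs. An
adequate model is \emph{intensionally fully abstract} if these tests separate
no more programs than the contexts of the language do.

\emph{Game semantics} has supplied many such models. The first were for
$\PCF$ \cite{HO00,AJM00}. Abramsky and McCusker obtained Idealized Algol by
dropping innocence \cite{AM96}, and Laird obtained control by dropping
well-bracketing \cite{Lai97}, so that each sequential effect matches one
condition on strategies. Ghica and Murawski then modelled shared-memory
concurrency \cite{GM08}, but with no condition to single out the programs
that are parallel and stateless.

\emph{Concurrent games} \cite{RW11,CCW19} record the causal order behind a
play, and this makes room for such a condition, \emph{parallel innocence}
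\cite{CCW15}. Castellan and Clairambault \cite{CC24} added a second one,
\emph{sequentiality}. They proved that well-bracketed causal strategies
give four intensionally fully abstract models:
\[
\begin{array}{l|cc}
 & \text{no further condition} & \text{parallel innocent}\\ \hline
\text{no further condition} & \IPA & \PCFpar\\
\text{sequential} & \IA & \PCF
\end{array}
\]
Their proof takes up much of a 130-page article. For three corners it builds
categories of alternating and non-alternating strategies, and functors along
which the results of \cite{HO00,AM96,GM08} are transferred. For $\PCFpar$ it
constructs a collapse to the relational model, prunes tests to enforce a
causal form of well-bracketing, reduces to finite tests through meager forms,
factors these into first-order parts and arguments, and finally defines the
first-order parts.

\medskip\noindent\textbf{Contributions.}
We prove the same theorem, for the same model and conditions, with none of
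these steps and no earlier full abstraction result. The proof includes
adequacy and the closure of the conditions under composition. It takes as
given the ambient category of causal strategies, in which the theorem is
stated, and Winskel's theorem that deterministic strategies form a
subcategory.

We never define a test. Given one successful run, it is enough to find a
context that can replay it and that succeeds only when the test does. One
term does this for both $\IPA$ and $\IA$, with its calls combined in parallel
or in sequence. For $\PCFpar$ and $\PCF$, we let the test choose any enabled
event and write down its behaviour as a $\PCF$ term. The main new ingredient
is a short lemma saying that Opponent may replay an argument
(Lemma~\ref{lem:replay}). It replaces the structural analysis of
\cite[\S7.2--7.5]{CC24}.

Several ideas are borrowed. The arguments of Section~\ref{sec:closure},
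Lemma~\ref{lem:plays} and the deadlock-free lemma
(Lemma~\ref{lem:deadlock}) are condensed from \cite{CC24}; the last goes back
to \cite{CCW15}, see also \cite{Cla24}. Also from \cite{CC24} come the
duplication argument of Lemma~\ref{lem:local} and the observation that
positions allow parallel calls to be sequentialized. Reading a strategy as a
tree of case expressions is due to \cite{HO00,AJM00}. Forcing a single play
with state is the method of \cite{AM96,GM08}. Counters serve this purpose in
operational trace semantics \cite{JM21}, and \cite{QJSS26} treats single
traces of a concurrent call-by-value language. Our trace equations are in the
style of \cite{GMO06}, and adequacy uses reducibility as in \cite{Plo77}.

\medskip\noindent\textbf{Outline.}
Sections~\ref{sec:lang} and~\ref{sec:model} recall the languages and the
model, and state the theorem. Section~\ref{sec:closure} shows that the
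conditions define subcategories. Section~\ref{sec:traces} computes the traces
of terms and proves adequacy. Full abstraction is proved for $\IPA$ and $\IA$
in Section~\ref{sec:state}, and for $\PCFpar$ and $\PCF$ in
Section~\ref{sec:pure}.

\section{$\IPA$ and its fragments}\label{sec:lang}

\subsection{Types and terms}
The languages are those of \cite{CC24}. Types are given by
\[
A,B ::= \U \mid \mathbb{B} \mid \N \mid A\to B \mid \kw{ref}\mid\kw{sem}\,.
\]
The first three are \textbf{ground}, and their constants ($\kw{skip}$,
booleans, numerals) are the \textbf{values} $v,w$. Every language contains
the simply-typed $\lambda$-calculus, values, fixed points $\Y M$, and the
first line below.
\[
\begin{array}{ll}
\PCF: & M;N\quad \kw{if}\,M\,N_1\,N_2\quad \kw{succ}\,M\quad \kw{pred}\,M\quad
 \kw{iszero}\,M\quad \kw{let}\ x=M\ \kw{in}\ N\\
\text{interference}: & \kw{newref}\ x{:=}n\ \kw{in}\ M\quad \oc M\quad M{:=}N\quad
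 \kw{mkvar}\,M\,N\\
 & \kw{newsem}\ x{:=}n\ \kw{in}\ M\quad \kw{grab}\,M\quad \kw{release}\,M\quad
 \kw{mksem}\,M\,N\\
\text{parallelism}: & \kw{let}\ (x_1,x_2)=(M_1,M_2)\ \kw{in}\ N
\end{array}
\]
Here $\kw{mkvar}\,M\,N:\kw{ref}$ for $M:\N\to\U$ and $N:\N$, and
$\kw{mksem}\,M\,N:\kw{sem}$ for $M,N:\U$. The other constructs in the table
have ground type, and $\kw{let}$ binds ground variables. The language $\IA$
adds interference to $\PCF$, along with the types $\kw{ref}$ and $\kw{sem}$.
The language $\PCFpar$ adds parallelism, and $\IPA$ adds both.

\subsection{Syntactic sugar}
We write $\bot$ for $\Y(\lambda x.x)$, and $M\parallel N$ for the parallel
$\kw{let}$ with body $\kw{skip}$. For a finite set $V$ of values,
$\kw{case}\ M\ \kw{of}\ (v\mapsto N_v)_{v\in V}$ evaluates $M$ once with
$\kw{let}$ and selects a branch with conditionals. It diverges outside $V$,
and stands for $\bot$ if $V$ is empty.

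Every type is $A_1\to\dots\to A_k\to\beta$ with $\beta$ not an arrow. Such a
\textbf{base} type has \textbf{methods} $\mu$: one if it is ground, reading
and writing each $n$ for $\kw{ref}$, grabbing and releasing for $\kw{sem}$.
For $M:\beta$, the ground term $M.\mu$ is accordingly $M$, $\oc M$,
$M{:=}n$, $\kw{grab}\,M$ or $\kw{release}\,M$. Conversely, from ground terms
$M_\mu$, almost all equal to $\bot$, we form
$\langle M_\mu\rangle_\mu:\beta$ using $\kw{mkvar}$, $\kw{mksem}$ and
$\kw{case}$.

\subsection{Operational semantics}
The \textbf{basic reductions} are $\beta$-reduction, $\Y M\to M(\Y M)$, the
evaluation of the first line of the table and of the parallel $\kw{let}$ on
values, the selection of a method of $\kw{mkvar}$ or $\kw{mksem}$, and the
removal of a declaration around a value. A \textbf{location} $\ell$ is a
variable of type $\kw{ref}$ or $\kw{sem}$. The term $\ell.\mu$ steps to any
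value $v$ of its type, performing the \textbf{action} $(\ell,\mu,v)$.

Steps propagate through $[-]\,N$, $[-].\mu$, both components of a parallel
$\kw{let}$, and the \textbf{strict contexts}
\[
K ::= [-];N \mid \kw{if}\,[-]\,N_1N_2 \mid \kw{succ}[-] \mid \kw{pred}[-] \mid
\kw{iszero}[-] \mid \kw{let}\ x=[-]\ \kw{in}\ N \mid N{:=}[-]\,.
\]
They also propagate through declarations. There an action on the declared
location must be \textbf{legal}; it becomes silent and updates the declared
content. A read must return the content and a write replaces it. A grab
requires $0$ and sets $1$, and a release requires a non-zero content and sets
$0$. On closed terms this is the usual semantics with a store.

We write $M\Downarrow$ if the closed term $M$ can reduce to a value. Terms
$\Gamma\vdash M,N:A$ of a language are \textbf{observationally equivalent} if
$C[M]\Downarrow\Leftrightarrow C[N]\Downarrow$ for all its closing contexts
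$C$ of type $\U$.

\section{Causal Strategies}\label{sec:model}

We recall what we use of the ambient category. It is constructed in
\cite{CCRW17,CCW19}; for its exponential see also \cite{CP21,Cla24}.

\subsection{Arenas}
An \textbf{event structure} is a set of events with a hereditary binary
conflict and a causal order whose down-sets $[m]$ are finite. Its
\textbf{configurations} are the finite, down-closed, conflict-free sets. We
write $\imc$ for immediate causality and $x+m$ for $x\cup\{m\}$. We say that
$x$ \textbf{enables} $m\notin x$ if $x+m$ is a configuration. An event
structure \textbf{with symmetry} has a groupoid of order-isomorphisms
$\theta:x\cong y$ between configurations, called \textbf{symmetries}. They
restrict to smaller configurations and extend to larger ones.

An \textbf{arena} is an event structure with symmetry whose events, the
\textbf{moves}, are positive (Player) or negative (Opponent), and are
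questions or answers. The order is a forest in which polarities alternate.
Roots are negative questions and answers are leaves. Answers to the same
question conflict, and minimal conflicts relate moves of equal polarity.

The arena of a base type has one root per method, in pairwise conflict, and
each root has one answer per possible value. We set
$\intr{A\to B}=\oc\intr A\multimap\intr B$. Here $\oc$ takes countably many
copies, told apart by \emph{copy indices}, and $\multimap$ places its left
argument, with polarities reversed, under each root of its right argument.
Contexts are interpreted by products, which put their components in conflict.
The \textbf{label} of a move is what remains when copy indices are erased. We
need two features of these arenas and of their exponentials.
\begin{itemize}
\item[(A1)] The symmetries are exactly the label-preserving isomorphisms of
forests between configurations.
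\item[(A2)] For $\PCF$ types, every question other than a root has infinitely
many siblings with its label, and minimal conflicts only relate answers to the
same question.
\end{itemize}

\subsection{Strategies}
Let $A^\perp\parallel B$ be $A$, with polarities reversed, next to $B$.

\begin{defi}
A \textbf{causal strategy} $\sigma:A\vdash B$ is an event structure with
symmetry, with a \textbf{display map} $\partial$ to $A^\perp\parallel B$ that
sends configurations injectively to configurations, and symmetries to
symmetries. Events inherit the attributes of their display. It must be:
\begin{description}
\item[pointed] each event is above exactly one minimal event, which is negative;
\item[courteous] if $m\imc m'$ with $m$ positive or $m'$ negative, then
$\partial m\imc\partial m'$;
\item[receptive] if $\partial x$ enables a negative $a$, then $x$ enables
exactly one event displayed to $a$;
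\item[$\sim$-receptive] if $\theta:x\cong y$, $x$ enables a negative $m$, and
$\partial\theta+(\partial m,a)$ is a symmetry, then $\theta+(m,m')$ is a
symmetry for exactly one $m'$ displayed to $a$;
\item[thin] if $\theta:x\cong y$ and $x$ enables a positive $m$, then
$\theta+(m,m')$ is a symmetry for exactly one $m'$.
\end{description}
\end{defi}

The \textbf{justifier} $j(m)$ is the event of $[m]$ displayed to the parent of
$\partial m$; we say that $m$ \textbf{points} to it. If $\partial m$ is a root
of $A$, then $j(m)$ is the minimal event below $m$. Minimal events, also
called \textbf{initial}, have no justifier. Courtesy and alternation give:
\begin{itemize}
\item[(C)] If $m\imc m'$, then $m$ and $m'$ have opposite polarities, and
$m=j(m')$ if $m'$ is negative.
\end{itemize}
A \textbf{run} lists a configuration in an order compatible with causality.
On arenas built from types, keeping only the labels and pointers of a run
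gives a \textbf{play}. The next lemma is immediate from (C).

\begin{lem}\label{lem:reorder}
Permute a run so that each event stays after its justifier, and each positive
event stays after the negative events that preceded it. The result is a run.
\end{lem}

\subsection{Composition}
The \textbf{interaction} of $\sigma:A\vdash B$ and $\tau:B\vdash C$ is an event
structure whose configurations are the following pairs $(x,y)$ of
configurations of $\sigma$ and $\tau$. They have the same display on $B$, and
once the events over $B$ are identified, the union of their causal orders is
acyclic. This union generates the causal order of $(x,y)$. The composite
$\tau\odot\sigma$ keeps the \textbf{external} events, those over $A$ or $C$.

\begin{fact}[{\cite[Lemma 3.23]{CCW19}}]\label{fact:sync}
Suppose that the displays of $x$ and $y$ on $B$ are related by a symmetry, and
that the union of their causal orders is acyclic when events are identified
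along it. Then there are symmetries $x\cong x'$ and $y\cong y'$ that carry this
identification to that of a configuration $(x',y')$ of the interaction.
\end{fact}

Arenas and strategies form a Seely category $\Strat$, up to isomorphisms that
only change copy indices of positive moves. The identity is \textbf{copycat}.
It has two \emph{twin} events for each move, and the negative twin is the only
immediate predecessor of the positive one. All structural morphisms are
copycats with a modified display map. Tensor and $\oc$ act by disjoint union
of copies, pairing puts two strategies in conflict, and currying only changes
the display map. In particular, the plays of a promotion $\sigma^\dagger$ are
the shuffles of plays of $\sigma$.

\subsection{Interpretation}
A term $\Gamma\vdash M:A$ denotes
$\intr M:\oc\intr\Gamma\vdash\intr A$, following the cartesian closed structure
of the Kleisli category. Values answer at once. The ground operations call
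their arguments one after the other, in the order of the operational
semantics, and then answer. The strategy for $\kw{let}$ calls its first
argument and receives some $v$. It then calls its second argument, a function,
answers $v$ to each of its requests, and forwards its result. The parallel
$\kw{let}$ does the same after two concurrent calls. The constructs
$\kw{mkvar}$ and $\kw{mksem}$ are pairings. Fixed points are unions of their
finite approximants, and all operations are continuous. Basic reductions
preserve denotations.

A declaration composes its curried body with a \textbf{cell}. For a reference
or a semaphore with given content, the events of the cell are the non-empty
prefixes of legal sequences of requests and responses. They are ordered by
prefix, and conflict when incomparable. A cell is neither courteous nor
receptive, but Fact~\ref{fact:sync} applies to it and the composite is a
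strategy.\footnote{It is $\sim$-receptive by \cite[Lemma 3.36]{CCW19}. By
associativity it is invariant under composition with copycat, hence courteous
and receptive \cite[Theorem 3.20]{CCRW17}.}

\subsection{Conditions on strategies}
A question is \textbf{pending} in a run if it is not answered there. A run is
\textbf{well-bracketed} if, in every prefix, justifiers of pending questions are
pending. This is the conjunction of the conditions \emph{fork} and \emph{wait}
of \cite{GM08}. It is \textbf{complete} if moreover no question is pending at
the end.

\begin{defi}
A strategy is \textbf{well-bracketed} if extending a well-bracketed run by a
positive event always gives a well-bracketed run.
\end{defi}

A \textbf{gcc} (grounded causal chain) is a chain $m_1\imc\dots\imc m_n$ with
$m_1$ initial.

\begin{defi}
A strategy is \textbf{parallel innocent} if it is:
\begin{description}
\item[deterministic] a finite set of events is conflict-free whenever the
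negative events of its down-closure are;\footnote{This is the definition of
\cite{Win12}, adopted in \cite{CC24}, where the down-closure is left implicit.}
\item[visible] every gcc contains the justifiers of its events;
\item[pre-innocent] no event is above two distinct negative events with the
same justifier.
\end{description}
\end{defi}

In \cite{CC24}, pre-innocence says that distinct gccs to one positive event
first differ at positive events. By (C) this is equivalent, since a minimal
upper bound of two such negative events has two immediate predecessors and is
therefore positive.

The \textbf{P-view} of an alternating run is traced backwards from its last
event. One goes from a positive event to the preceding one, and from a
negative event to its justifier, until an initial event is reached.

\begin{defi}
A strategy is \textbf{sequential} if each of its alternating runs enables no
positive event when its length is even, enables at most one when its length is
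odd, and has a P-view that contains the justifiers of its events.
\end{defi}

A \textbf{test} on a type $A$ is a strategy $\alpha:\oc\intr A\vdash\intr\U$. We
write $\sigma\Downarrow$ if $\sigma$ has a positive event, and say that a closed
term $M:A$ \textbf{passes} $\alpha$ if
$(\alpha\odot\intr M^\dagger)\Downarrow$. A subcategory is
\textbf{intensionally fully abstract} for a language if two terms are
observationally equivalent exactly when their $\lambda$-closures pass the same
tests of the subcategory.

\begin{thm}[Castellan and Clairambault]\label{th:main}
The following classes of strategies are sub-Seely categories of $\Strat$. Each
contains the interpretation of the language facing it, and is adequate and
intensionally fully abstract for that language.
\[
\begin{array}{lll}
\Strat^{\mathsf{wb}} & \text{well-bracketed} & \IPA\\
\Strat^{\mathsf{wb,seq}} & \text{well-bracketed and sequential} & \IA\\
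\Strat^{\mathsf{wb,inn}} & \text{well-bracketed and parallel innocent} & \PCFpar\\
\Strat^{\mathsf{wb,seq,inn}} & \text{all three conditions} & \PCF
\end{array}
\]
\end{thm}

\section{Composition of the Conditions}\label{sec:closure}

Fix $\sigma:A\vdash B$ and $\tau:B\vdash C$. In Lemmas~\ref{lem:wb}
and~\ref{lem:seq}, $\sigma$ may also be a cell. A run $u$ of the interaction
restricts to runs $u_\sigma$, $u_\tau$ and $u_\odot$ of $\sigma$, $\tau$ and
$\tau\odot\sigma$. Every run of the composite is some $u_\odot$, where $u$ ends
with the same event.

An event of $u$ is \textbf{owned} by $\sigma$ or $\tau$ if it is positive for
that strategy, and by the \textbf{environment} otherwise. It keeps the justifier
it has in $\sigma$ or $\tau$. Thus a root of $A$ points to a root of $B$, which
points to a root of $C$, and the composite contracts these two pointers into
one. Events with the same justifier have the same owner.

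\subsection{Well-bracketing}

\begin{lem}\label{lem:wb}
Let $\sigma$ and $\tau$ be well-bracketed. Then $u$ is well-bracketed iff
$u_\odot$ is, and in that case so are $u_\sigma$ and $u_\tau$. Moreover
$\tau\odot\sigma$ is well-bracketed.
\end{lem}
\begin{proof}
If $u$ is well-bracketed then so are its restrictions, whose justifiers are
iterated justifiers in $u$. Suppose that $u$ is well-bracketed and $um$ is not.
Either $m$ is a question and $j(m)$ is answered, or $m$ is an answer and $j(m)$
justifies a pending question. The failure only involves $j(m)$, the events it
justifies, and their answers. So it occurs in $(um)_\sigma$, $(um)_\tau$ or
$(um)_\odot$, according as $\sigma$, $\tau$ or the environment owns $m$. The
first two cases contradict the hypothesis. Hence the first failure, if any, is
due to the environment and shows in the external run. Both claims follow.
\end{proof}

\subsection{Views}
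One lemma serves for both gccs and P-views. Suppose that each event of $u$
owned by $\sigma$ (resp.\ $\tau$) is given a non-empty set of \emph{causes}
among the earlier events of $u_\sigma$ (resp.\ $u_\tau$).

A \textbf{$\sigma$-chain} starts at an initial event of $u_\sigma$. In it, each
event positive for $\sigma$ directly follows one of its causes, and each
further negative event directly follows its justifier. We define $\tau$-chains
likewise. A \textbf{path} starts at a root of $C$. In it, each event owned by a
strategy directly follows one of its causes, and each further event of the
environment directly follows its justifier.

\begin{lem}\label{lem:views}
Assume that $\sigma$-chains are closed under the justifiers of $\sigma$, and
likewise for $\tau$. Then every path $\rho$ is closed under justifiers. If its
last event $m$ occurs in $u_\sigma$, then $\rho$ contains a $\sigma$-chain ending
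at $m$, its \textbf{$\sigma$-view}, whose positive events have the same
predecessor as in $\rho$. The same holds for $\tau$.
\end{lem}
\begin{proof}
By induction on $\rho$. If $\sigma$ owns $m$, append $m$ to the $\sigma$-view of
the preceding prefix. This chain contains $j(m)$ by hypothesis. The case of
$\tau$ is the same, and if the environment owns $m$ then $j(m)$, if defined,
precedes $m$. So $j(m)\in\rho$ in all cases. It remains to give a view for a
strategy in which $m$ is negative. Take $m$ alone if it is initial for that
strategy, and otherwise append $m$ to the view of the prefix ending at $j(m)$.
\end{proof}

\subsection{Parallel innocence}
Deterministic strategies compose, and copycat is deterministic on games whose
minimal conflicts relate moves of equal polarity \cite{Win12}.

\begin{prop}\label{prop:inn}
If $\sigma$ and $\tau$ are visible, so is $\tau\odot\sigma$. If they are also
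pre-innocent, so is $\tau\odot\sigma$.
\end{prop}
\begin{proof}
Take as causes the immediate predecessors in $\sigma$ and $\tau$. By (C), chains
are gccs, so Lemma~\ref{lem:views} applies. Every event ends some path, and this
path passes through its justifier. Hence the steps of paths generate the causal
order of the interaction. So every gcc of the composite is the external part of
a path, which proves visibility.

Let $n_1\neq n_2$ be events of the environment with the same justifier $p$.
Suppose that they have a common upper bound, and take a minimal one $m$. Form
two paths that share a prefix ending at $p$, continue through $n_1$ and $n_2$
respectively, and end at $m$. After $p$ they meet only at $m$. As $m$ has two
predecessors, it is owned by a strategy, say $\sigma$.

The two $\sigma$-views are gccs to $m$ with distinct penultimate events. They
start at the same event because $\sigma$ is pointed. Their last common event $d$
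before $m$ lies in the shared prefix, and has distinct successors $e_1,e_2$ in
the two views. By (C) and pre-innocence, $e_1$ and $e_2$ are positive for
$\sigma$, so they directly follow $d$ in the paths too. This forces $d=p$ and
$e_i=n_i$, whereas $n_i$ is owned by the environment.
\end{proof}

\subsection{Sequentiality}

\begin{lem}\label{lem:seq}
Let $\sigma$ and $\tau$ be sequential. If $u_\odot$ alternates, so do $u_\sigma$
and $u_\tau$. Moreover $\tau\odot\sigma$ is sequential.
\end{lem}
\begin{proof}
Call a strategy \emph{active} if its restriction has odd length. We show by
induction on $u$ that both restrictions alternate, and that the number of active
strategies is $0$ or $1$ according to the parity of $|u_\odot|$. An inactive
strategy cannot move. So if none is active, the next event belongs to the
environment and activates one. If one is active, the environment cannot move,
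as $u_\odot$ alternates. The active strategy moves and becomes inactive, and it
activates the other exactly when it moves in $B$.

Hence no positive external event is enabled when $|u_\odot|$ is even. While a
strategy is active, the next event of the interaction is unique: that strategy
enables at most one positive event, and the other at most one event with the same
display. So the external run determines $u$ up to and including the next positive
external event, which is therefore unique.

Finally, give each event owned by a strategy the preceding event of $u$ as its
only cause. This is also the preceding event in its owner's restriction. So
chains are P-views, and the P-view of $u_\odot$ is the external part of a path.
Lemma~\ref{lem:views} concludes.
\end{proof}

\subsection{Seely categories}

\begin{prop}\label{prop:sub}
The four classes of Theorem~\ref{th:main} are sub-Seely categories, and contain
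the interpretations of their languages.
\end{prop}
\begin{proof}
Composition was treated above. The conditions are invariant under isomorphism
and currying. They pass to unions of approximants, since a failure involves
finitely many events, and to pairings, since a run stays in one component.
Well-bracketing and parallel innocence of a disjoint union are checked
componentwise. In an alternating run of a disjoint union of sequential
strategies, an induction shows that each positive event is in the same
component as the preceding one. So the components alternate, at most one is
active, and P-views stay in one component. Thus tensor and $\oc$ preserve all
the conditions.

In copycat, in values and in the strategies for sequential constructs, each
event has at most one immediate predecessor, and each negative event at most
one immediate successor. So gccs are down-closed, which gives visibility and
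pre-innocence. In an alternating run, a negative event can only be followed by
its successor, so P-views are gccs and these strategies are sequential. The
strategies for values and constructs have no conflict except that inherited
from Opponent, and they answer a question only once the calls it justifies have
returned. They are thus deterministic and well-bracketed. The same holds for
the parallel $\kw{let}$. It is also visible and pre-innocent, as its only merge
joins the answers to two distinct calls that point to the initial question.
Cells are well-bracketed and sequential, since each response directly follows
its request.

It remains to see that copycat is well-bracketed. Extend a well-bracketed run by
a positive $m$ with twin $m'$. If $m$ is a question, then $m'$ is pending. Either
$m'$ is initial and equals $j(m)$, or $j(m')$ is pending and so is its twin
$j(m)$. If $m$ is an answer, then $j(m')$ is answered, and so are the questions
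it justifies. Their twins were answered before them. These twins, together with
$j(m')$ when $j(m)$ is initial, are all the questions that $j(m)$ justifies.
\end{proof}

\section{Traces and Adequacy}\label{sec:traces}

From now on, arenas are built from types and strategies are well-bracketed.

\subsection{Composing plays}

\begin{lem}\label{lem:plays}
The complete plays of $\tau\odot\sigma$, where $\sigma$ may be a cell, are the
external parts of the complete labelled sequences with pointers $u$ whose
restrictions $u_\sigma$ and $u_\tau$ are plays of $\sigma$ and $\tau$.
\end{lem}
\begin{proof}
If $u$ is a run of the interaction and $u_\odot$ is complete, then $u$ is
well-bracketed by Lemma~\ref{lem:wb}. Its initial questions are answered, so it
is complete. Conversely, take runs realizing $u_\sigma$ and $u_\tau$. By (A1)
their displays on the middle arena are symmetric, and the order of $u$ extends
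both causal orders. Fact~\ref{fact:sync} gives a run of the interaction with the
labels and pointers of $u$.
\end{proof}

For $\Gamma\vdash M$ of ground type, a \textbf{trace} of $M$ is a pair $(s,v)$
such that $q\,s\,v$ is a complete play of $\intr M$, where $q$ is the initial
question. We drop the pointers to $q$, so that $s$ is a forest whose roots are
calls to variables. We write $\Tr(M)$ for the set of traces, and similarly
$\Tr(\alpha)$ for a test, omitting the value at type $\U$. By
Lemma~\ref{lem:plays},
\begin{equation}\label{eq:pass}
M\text{ passes }\alpha\quad\Longleftrightarrow\quad
\text{some trace of $\alpha$ is a play of }\intr M^\dagger .
\end{equation}

\subsection{Trace equations}
A \textbf{thread} of a term of any type is a non-empty complete play of its
denotation. By currying and pairing, the threads of
$\lambda\vec y.\langle M_\mu\rangle_\mu$ are the $q\,t\,v$ where $q$ asks for
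some method $\mu$ and $(t,v)\in\Tr(M_\mu)$, with the calls to $\vec y$ pointing
to $q$.

\begin{prop}\label{prop:eq}
Traces are invariant under basic reductions, and satisfy the following.
\begin{itemize}
\item[(T1)] $\Tr(v)=\{(\varepsilon,v)\}$ and $\Tr(\bot)=\emptyset$.
\item[(T2)] $\Tr(K[M])=\{(st,w)\mid (s,v)\in\Tr(M),\ (t,w)\in\Tr(K[v])\}$.
\item[(T3)] The traces of $\kw{let}\ (x_1,x_2)=(M_1,M_2)\ \kw{in}\ N$ are the
$(st,w)$ where $(s_i,v_i)\in\Tr(M_i)$, $s$ is a shuffle of $s_1$ and $s_2$, and
$(t,w)\in\Tr(N[v_1/x_1,v_2/x_2])$.
\item[(T4)] The traces of a declaration of $x$ around $M$ are obtained from the
traces of $M$ whose restriction to $x$ is a play of the cell, by erasing the
moves on $x$.
\item[(T5)] For a variable $y$, the traces of $(y\,N_1\cdots N_k).\mu$ are the
$(p\,t\,\bar p,v)$ where $p$ calls method $\mu$ of $y$, $\bar p$ answers $p$ with
$v$, and $t$ is a shuffle of finitely many threads of the $N_i$. A thread of
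$N_i$ is played in the $i$-th argument of $y$. Its initial question points to
$p$, and its calls to the context are roots.
\end{itemize}
\end{prop}
\begin{proof}
(T1) is clear, and (T4) is Lemma~\ref{lem:plays} for a cell. For (T2), apply the
lemma to the strategy for the construct. It calls $M$ once, and does nothing else
until it receives a value $v$. In a complete interaction, the thread of $M$ lies
between that call and its answer. Exchanging this thread with the thread of $v$
turns interactions for $K[M]$ into interactions for $K[v]$, and conversely. (T3)
is the same with two concurrent calls.

In (T5), the threads of the $N_i$ are connected to the arguments of $y$ by
copycats, which are opened by $p$. Forwarding every move at once realizes all the
listed traces. In general, the external copy of a move of a thread comes before
that move if it is negative for $N_i$, and after it if it is positive. By
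Lemma~\ref{lem:reorder}, the sequence read externally is still a play of $N_i$.
It is complete because the external play is, and because its first and last moves
have only moved outwards. It lies between $p$ and $\bar p$ by well-bracketing.
\end{proof}

\subsection{Adequacy}

\begin{thm}\label{th:adequacy}
For every closed term $M:\U$ of $\IPA$, $M\Downarrow$ iff $\intr M\Downarrow$.
\end{thm}
\begin{proof}
Take $\bot$ as a constant with no step and no positive event. Let $M_n$ be $M$
with each $\Y N$ replaced by $N(\cdots(N\bot))$, with $n$ copies of $N$. A
reduction of length at most $n$ never exhausts these copies, and a terminating
reduction of $M_n$ is matched by one of $M$. So $M\Downarrow$ iff some
$M_n\Downarrow$. By continuity the same holds of denotations. We may therefore
assume that there are no fixed points.

Let $M$ be a ground term whose free variables are locations. Let $O(M)$ be the
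set of $(s,v)$ such that $M$ reduces to $v$ with sequence of actions $s$. A trace
of $M$ also gives a sequence of actions: pair each call with its answer, and order
the pairs by their answers. Let $D(M)$ be the resulting image of $\Tr(M)$. By
Lemma~\ref{lem:reorder}, each call can be delayed until just before its answer,
so every element of $D(M)$ comes from a trace made of adjacent pairs. It follows
that $D$ satisfies (T1)--(T4), read with actions in place of moves. So does $O$,
directly from the reduction rules. They agree on $\ell.\mu$ by (T5). Finally,
both are unchanged by a basic reduction that is the only step available.

Call such a term \emph{good} if $O(M)=D(M)$. A term of type $\kw{ref}$ or
$\kw{sem}$ is good if all $M.\mu$ are, and a function is good if it sends good
terms to good terms. We claim that substituting good terms for the variables of
any term gives a good term, and argue by induction on that term. Variables,
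applications and method calls are immediate. Values, $\bot$ and locations are good
by the above. An abstraction, a $\kw{mkvar}$ or a $\kw{mksem}$, once given good
arguments and a method, has a single step, which is a basic reduction to a good
term. For $K[M]$ use (T2): each $K[v]$ is either a method call on a good term, or
has a single step to a good term. For the parallel $\kw{let}$ use (T3). For a
declaration, substitute a fresh location and use (T4).

So a closed $M:\U$ is good, which is the statement.
\end{proof}

\subsection{A criterion for full abstraction}

\begin{lem}\label{lem:criterion}
Fix one of the four languages, and its category. Suppose that whenever a closed
term $M:A$ passes a test $\alpha$, there is a term $y:A\vdash T:\U$ such that $M$
passes $\intr T$, and every closed term that passes $\intr T$ passes $\alpha$.
Then the category is intensionally fully abstract for the language.
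\end{lem}
\begin{proof}
Let $M,N$ have free variables $\vec x$, and closures $M',N'$. For a context $C$,
the terms $C[M]$ and $(\lambda y.C[y\,\vec x])\,M'$ have the same denotation. By
adequacy, $C[M]\Downarrow$ iff $M'$ passes $\intr{C[y\,\vec x]}$, a test of the
category. So if $M'$ and $N'$ pass the same tests, then $M$ and $N$ are
equivalent.

Conversely, let $M$ and $N$ be equivalent, let $M'$ pass $\alpha$, and take $T$ as
given. By adequacy for the context $(\lambda y.T)(\lambda\vec x.[-])$, the term
$N'$ passes $\intr T$, hence $\alpha$.
\end{proof}

\section{Full Abstraction for $\IPA$ and $\IA$}\label{sec:state}

Fix a test $\alpha$ on $A$ and a trace $s\in\Tr(\alpha)$. We build $T$ with
$s\in\Tr(T)\subseteq\Tr(\alpha)$.

\subsection{Schedules}
Number the moves of the complete play of $s$ from $0$, the initial question, to
$n$, its answer. We identify moves with their numbers. For a question $q$, write
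$\bar q$ for its answer and $v_q$ for the value returned.

A negative question $q\neq0$ asks for a method of some argument $i$ of the call
$p=j(q)$. Let $Q(p,i,\mu)$ be the set of those that ask for $\mu$. Choose fresh
variables $\vec y_{p,i}$ for the arguments of that argument, and say that $q$
\emph{binds} them. The question $0$ binds $y:A$. Each positive question $p$ calls
a method $\mu_p$ of a variable $y_p$ bound by $j(p)$.

\begin{defi}
A \textbf{schedule} assigns to each positive question $p$ a negative question
$h(p)$, its \emph{host}, so that:
\begin{description}
\item[nested] $h(p)<p<\bar p<\overline{h(p)}$;
\item[scoped] $j(p)$ is one of $h(p)$, $h(j(h(p)))$, $h(j(h(j(h(p)))))$, \dots
\end{description}
It is \textbf{sequential} if the intervals $[p,\bar p]$ with a common host are
disjoint.
\end{defi}

Since the play is complete, $h=j$ is always a schedule.

\subsection{Defining a trace}
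Given a schedule, let $*$ be sequential composition if the schedule is
sequential, and $\parallel$ otherwise. With $c:\kw{ref}$ and $l:\kw{sem}$, set
\[
\begin{array}{rcl}
\nxt &=& \kw{grab}\,l;\ \kw{let}\ i=\oc c\ \kw{in}\
 (c{:=}\kw{succ}\,i;\ \kw{release}\,l;\ i)\\
\at(m) &=& \kw{case}\ \nxt\ \kw{of}\ m\mapsto\kw{skip}\\[3pt]
B_q &=& (C_{p_1}*\dots*C_{p_r});\ \at(\bar q);\ v_q\\
C_p &=& \at(p);\ \kw{case}\ (y_p\,N_{p,1}\cdots N_{p,k}).\mu_p\ \kw{of}\
 v_p\mapsto\at(\bar p)\\
N_{p,i} &=& \lambda\vec y_{p,i}.\,\bigl\langle\kw{case}\ \nxt\ \kw{of}\
 (q\mapsto B_q)_{q\in Q(p,i,\mu)}\bigr\rangle_\mu\\[3pt]
T &=& \kw{newref}\ c{:=}1\ \kw{in}\ \kw{newsem}\ l{:=}0\ \kw{in}\ B_0\,.
\end{array}
\]
Here $p_1<\dots<p_r$ are the questions with host $q$, and an empty composition is
$\kw{skip}$. Each term refers only to later moves, so the recursion ends. As the
schedule is scoped, $y_p$ is used under its binder. Thus $y:A\vdash T:\U$ is a term
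of $\IPA$, and of $\IA$ if the schedule is sequential.

\begin{prop}\label{prop:counter}
We have $s\in\Tr(T)\subseteq\Tr(\alpha)$.
\end{prop}
\begin{proof}
Insert into the play an uninterrupted execution of $\nxt$ returning $m$, just
after each negative move $m\neq0$ and just before each positive move $m$. By
induction and Proposition~\ref{prop:eq}, the part of this sequence that belongs
to $B_q$ or $C_p$ is a trace of that term. Indeed, the order required by $B_q$
holds because the schedule is nested, and sequential if $*$ is. The order required
by $C_p$ holds because the play is well-bracketed. The accesses to $c$ and $l$ are
legal, so $s\in\Tr(T)$ by (T4).

Conversely, a trace $t$ of $T$ comes from a trace of $B_0$ that is legal on $c$ and
$l$. The semaphore makes the critical sections of the executions of $\nxt$
disjoint, so they return $1,2,3,\dots$ in this order. Each must return a number
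that selects a branch, hence one at most $n$, and $\at(n)$ is executed. So each of
$1,\dots,n$ is returned exactly once.

By Proposition~\ref{prop:eq}, these executions are in bijection with the
non-initial moves of the play of $t$. A negative move precedes its execution of
$\nxt$, and a positive move follows it. The move whose execution returns $m$ has
the label of $m$, and points to the move corresponding to $j(m)$. So $t$ is a
permutation of $s$. If $m<m'$ with $m$ negative and $m'$ positive, then $m$
precedes its critical section, which precedes that of $m'$, which precedes $m'$.
By Lemma~\ref{lem:reorder}, $t\in\Tr(\alpha)$.
\end{proof}

\subsection{Full abstraction}
For $\IA$ we need a sequential schedule. The claim that opens the next proof is a
known property of visible plays \cite[Lemma 5]{CH10}.

\begin{lem}\label{lem:stack}
If $\alpha$ is sequential and $s$ is a play of a sequential strategy $\sigma$ on
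$\oc\intr A$, then $s$ has a sequential schedule.
\end{lem}
\begin{proof}
The external run of the corresponding interaction has two moves, so by
Lemma~\ref{lem:seq} the play alternates. As $\alpha$ and $\sigma$ are sequential,
each move points into the view of its player. That view is traced backwards,
going from the player's own moves to the preceding move, and from the other
player's moves to their justifier.

We claim that no move after $\bar q$ points into $[q,\bar q]$. Let $m$ be the first
that does. By minimality, the view from $m$ can enter the interval only at
$\bar q$, by a step to the preceding move. Then $\bar q$ belongs to the other
player, so the view goes to $q$ and leaves the interval. But $m$ can point neither
to the answer $\bar q$, nor to its own player's move $q$.

So the intervals $[q,\bar q]$ are nested or disjoint, and the inside of each is a
concatenation of intervals. These have even length, so each starts with the
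polarity opposite to that of $q$. Let $h(p)$ be the question whose interval
immediately encloses $[p,\bar p]$. It is negative, $h$ is nested, and intervals
with a common host are disjoint. The view from $p$ skips the earlier intervals
with the same host, reaches $h(p)$, jumps to $j(h(p))$, and so on. Its negative
questions are $h(p),h(j(h(p))),\dots$, so $h$ is scoped.
\end{proof}

\begin{thm}\label{th:state}
$\Strat^{\mathsf{wb}}$ is intensionally fully abstract for $\IPA$, and
$\Strat^{\mathsf{wb,seq}}$ for $\IA$.
\end{thm}
\begin{proof}
Let $M$ pass $\alpha$. By \eqref{eq:pass}, some $s\in\Tr(\alpha)$ is a play of
$\intr M^\dagger$. Build $T$ from the schedule $j$ for $\IPA$, and from
Lemma~\ref{lem:stack} for $\IA$. By Proposition~\ref{prop:counter} and
\eqref{eq:pass}, it satisfies the hypothesis of Lemma~\ref{lem:criterion}.
\end{proof}

\section{Full Abstraction for $\PCFpar$ and $\PCF$}\label{sec:pure}

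Without state, a context cannot record the order of moves. We first show that
this order does not matter, and then reproduce a run up to reordering.

\subsection{Positions}
The \textbf{position} of a trace $(s,v)$ is the labelled forest of $s$, up to
isomorphism, together with $v$. The positions of a term are those of its traces.

\begin{lem}[Deadlock-freedom]\label{lem:deadlock}
Let $\alpha$ be a visible test on $A$, and $\sigma$ a visible strategy on
$\oc\intr A$. Suppose that a configuration of $\alpha$ containing the final answer
and a configuration of $\sigma$ display to isomorphic labelled forests on
$\oc\intr A$. Then $(\alpha\odot\sigma)\Downarrow$.
\end{lem}
\begin{proof}
Identify events along the isomorphism. Add to the configuration of $\sigma$ the
initial question as a least event, and the final answer directly above it. We get
one tree, with parent function $j$, that carries two orders $<_1$ and $<_2$ with
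opposite polarities. In both, the root is least and $j(m)<m$. If $e<m$, some gcc
to $m$ passes through $e$, so visibility and (C) give
\begin{equation}\label{eq:vis}
e\le j(m),\qquad\text{or else $m$ is positive and } j(m)<e .
\end{equation}
By (A1) and Fact~\ref{fact:sync}, it suffices to show that the union of the two
orders is acyclic.

Otherwise, take a cycle $p_1,\dots,p_n$ that minimizes
$\sum_i(1+\mathrm{depth}(p_i))$. It avoids the root, and by transitivity its steps
alternate between the two orders. Say $p_{i-1}<_1p_i<_2p_{i+1}$. If
$p_{i-1}\le_1j(p_i)$, we could replace $p_i$ by $j(p_i)$, or delete it in case of
equality, against minimality. So by \eqref{eq:vis}, $p_i$ is positive for $<_1$ and
$j(p_i)<_1p_{i-1}$. In the same way $p_{i-1}$ is positive for $<_2$, hence negative
for $<_1$, and \eqref{eq:vis} gives $j(p_i)\le_1j(p_{i-1})$. This is strict, as the
polarities differ. So $j(p_n),\dots,j(p_1)$ is a cycle with a smaller sum, a
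contradiction.
\end{proof}

\subsection{Replaying arguments}
Fix a $\PCF$ type $A$, and a test $\alpha$ on $A$ that is well-bracketed,
deterministic and visible. All configurations below are configurations of
$\alpha$.

\begin{lem}[Replay]\label{lem:replay}
Let $z\subseteq y$ and $z\subseteq w$ be configurations, where $w\setminus z$ has a
least element $q$ that is a non-initial negative question. Then there is a symmetry
$w\cong w'$, fixing $z$ pointwise, such that $w'\cap y=z$ and $y\cup w'$ is a
configuration.
\end{lem}
\begin{proof}
By (A2), $\partial q$ has a sibling $a\notin\partial y$ with the same label. By
$\sim$-receptivity, the identity on $z$ extends by a pair $(q,q')$ with
$\partial q'=a$. Extend it further to $w\cong w'$. All of $w'\setminus z$ lies above
$q'\notin y$, so $w'\cap y=z$.

Add the events of $w'\setminus z$ to $y$ one at a time, in causal order. A positive
event can be added by determinism. Let $e$ be negative. The current display enables
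$\partial e$. For $e=q'$ this holds by (A2) and the choice of $a$. Otherwise
$j(e)\ge q'$ by (C), so $j(e)\notin y$ and all events already pointing to $j(e)$ come
from $w'$; we conclude by (A2) again. By receptivity, the current configuration
enables some $e'$ with $\partial e'=\partial e$. By (C), $[j(e)]$ enables both $e$ and
$e'$, so $e=e'$ by receptivity.
\end{proof}

\begin{lem}\label{lem:local}
If $a$ is a positive answer, no negative question $q$ satisfies $j(a)<q<a$.
\end{lem}
\begin{proof}
Otherwise, apply Lemma~\ref{lem:replay} to $y=w=[a]$ and
$z=\{e\in[a]\mid e\not\ge q\}$. The copy of $a$ is distinct from $a$, and also answers
$j(a)\in z$. But a configuration cannot contain two answers to one question.
\end{proof}

Fix now a non-empty complete run of $\alpha$, and let $x$ be its configuration.

\begin{lem}\label{lem:max}
A non-empty configuration $w\subseteq x$ in which all questions are answered enables
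no positive event. Consequently, any positive event enabled by a configuration
$z\subseteq x$ belongs to $x$.
\end{lem}
\begin{proof}
Restrict the run to $w$. A question pending in a prefix of the restriction is pending
in the corresponding prefix of the run, so the restriction is complete. A further
positive question would break well-bracketing, and a further answer would be a second
one. If $z$ enabled a positive $p\notin x$, then by determinism $x$ would enable $p$,
which contradicts the case $w=x$.
\end{proof}

\subsection{Reading off a term}
Attach to each negative question $q$ of $\alpha$ fresh variables $\vec y_q$ for its
arguments. The initial question $q_0$ has the single variable $y:A$. A positive
question $p$ calls a variable $y_p$ among $\vec y_{j(p)}$.

\begin{defi}
A \textbf{state} is a configuration $z$ whose negative questions form a chain, with
greatest element the \textbf{current question} $q$. In $z$, the question $q$ must be
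unanswered, and every positive question above $q$ must be answered.
\end{defi}

We define a $\PCF$ term $T(z)$, of the ground type of $q$, whose variables are those of
the negative questions of $z$. If $z$ is not symmetric to a configuration included in
$x$, or enables no positive event above $q$, then $T(z)=\bot$. Otherwise, choose any
such event $p$.

If $p$ is an answer, then it answers $q$ by Lemma~\ref{lem:local}, and $T(z)$ is its
value. If $p$ is a question, receptivity provides a negative question $q_i$ pointing to
$p$ for each of the $k$ arguments of $y_p$, and an answer $a_v$ to $p$ for each value
$v$. Then $z+p+q_i$ and $z+p+a_v$ are states, with current questions $q_i$ and $q$, and
we set
\[
\begin{array}{rcl}
T(z)&=&\kw{case}\ y_p\,\bigl(\lambda\vec y_{q_1}.T(z+p+q_1)\bigr)\cdots
 \bigl(\lambda\vec y_{q_k}.T(z+p+q_k)\bigr)\\
 &&\kw{of}\ \bigl(v\mapsto T(z+p+a_v)\bigr)_v\,,
\end{array}
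\]
where $v$ ranges over the values of the right type that occur in $x$. The recursion ends,
as $T(z)=\bot$ once $|z|>|x|$.

By (T2) and (T5), the positions of this term are obtained as follows. Choose a position
of one branch $T(z+p+a_v)$, and finitely many positions of the terms $T(z+p+q_i)$, with
repetitions allowed. Put their forests side by side, and add a root $p$ with answer $v$.
For each chosen position of an argument, add a copy of $q_i$ under $p$, and attach to this
copy the value of that position and its calls to $\vec y_{q_i}$. The overall value is that
of the branch. We call this \textbf{assembling} the chosen positions.

\subsection{Correctness}
The semantic counterpart of a position of $T(z)$ is the following.

\begin{defi}
A \textbf{completion} of a state $z$ with current question $q$ is a configuration
$w\supseteq z$ such that:
\begin{description}
\item[local] all events of $w\setminus z$ are above $q$;
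\item[answered] $q$ and all questions of $w\setminus z$ are answered in $w$;
\item[rooted] an event of $w\setminus z$ that points into $z$ is a positive question or
the answer to $q$.
\end{description}
Its \textbf{position} consists of the value of that answer and of the forest formed by the
rest of $w\setminus z$, each root $p$ being read as a call to $y_p$.
\end{defi}

\begin{lem}\label{lem:assemble}
Let a state $z$ enable a positive question $p$ above its current question. Let $a$ be an
answer to $p$, and $r_1,\dots,r_n$ distinct negative questions pointing to $p$. Let $w_0$
complete $z+p+a$, and let $w_l$ complete $z+p+r_l$ for $1\le l\le n$. If their union is a
configuration, then it completes $z$, and its position is assembled from theirs.
\end{lem}
\begin{proof}
For $l\ge1$, all of $w_l\setminus(z+p)$ is above $r_l$. The other completions are rooted,
so they do not contain $r_l$. Hence the completions overlap only on $z+p$, and the claim
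can be read off the definitions.
\end{proof}

\begin{prop}\label{prop:sound}
Every position of $T(z)$ is the position of a completion of $z$.
\end{prop}
\begin{proof}
By induction on the definition of $T(z)$. The term $\bot$ has no position. If $p$ is an
answer, take $z+p$. If $p$ is a question, the position is assembled from positions of a
branch and of arguments. By induction these come from a completion $w_0$ of some
$z+p+a_v$, and from completions $w_1,\dots,w_n$ of states $z+p+q_i$. Starting from $w_0$,
use Lemma~\ref{lem:replay} to add a fresh copy of each $w_l$ over $z+p$. Copies have the
same positions, so Lemma~\ref{lem:assemble} concludes.
\end{proof}

\begin{prop}\label{prop:complete}
Let $z$ be a state, and $\theta:z\cong z'$ with $z'\subseteq x$. Then $z'$ has a
completion $w\subseteq x$ whose position, with variables renamed along $\theta$, is a
position of $T(z)$. Moreover, $w$ contains every negative event of $x$ that points into
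$w\setminus z'$.
\end{prop}
\begin{proof}
By induction on the definition of $T(z)$. Note that $z'$ is a state. Let $q'$ be its
current question, and $b$ the answer to $q'$ in $x$. Take $m$ minimal in
$[b]\setminus z'$. By visibility $m$ is comparable with $j(b)=q'$, so $m>q'$. Suppose
that $m$ is negative. By Lemma~\ref{lem:local} it is an answer, and by (C) it answers a
positive question of $z'$ above $q'$. That question is already answered in $z'$, which is
absurd. So $z'$ enables a positive event above $q'$. By symmetry $z$ enables one above
$q$, and an event $p$ was chosen in defining $T(z)$.

Extend $\theta$ by a pair $(p,p')$. By Lemma~\ref{lem:max}, $p'\in x$. If $p$ is an
answer, take $w=z'+p'$. Otherwise, let $a'$ be the answer to $p'$ in $x$, with value $v$,
and let $r_1,\dots,r_n$ be all the questions of $x$ that point to $p'$. By
$\sim$-receptivity and receptivity, the symmetry extends to
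\[
z+p+a_v\ \cong\ z'+p'+a'\qquad\text{and}\qquad z+p+q_{i}\ \cong\ z'+p'+r_l\,,
\]
where $i$ is the argument that $r_l$ asks for. By induction, the states on the right have
completions within $x$. Their union $w$ is a configuration, and Lemma~\ref{lem:assemble}
gives its position. It contains the negative events of $x$ pointing to $p'$ by
construction, and the other required ones by induction.
\end{proof}

\subsection{Full abstraction}

\begin{thm}\label{th:pure}
$\Strat^{\mathsf{wb,inn}}$ is intensionally fully abstract for $\PCFpar$, and
$\Strat^{\mathsf{wb,seq,inn}}$ for $\PCF$.
\end{thm}
\begin{proof}
Let $M$ pass $\alpha$. By \eqref{eq:pass}, some trace $s$ of $\alpha$ is a play of
$\intr M^\dagger$. Let $x$ be the configuration of a run realizing $s$, and let
$T=T(\{q_0\})$. It is a term of $\PCF$, so it belongs to both languages. By
Proposition~\ref{prop:sub}, all the strategies involved are visible.

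Apply Proposition~\ref{prop:complete} to the identity on $\{q_0\}$, obtaining
$w\subseteq x$. A minimal event of $x\setminus w$ cannot be negative, by the last clause
of that proposition. It cannot be positive, by Lemma~\ref{lem:max}. So $w=x$, and the
position of $s$ is a position of $T$. By Lemma~\ref{lem:deadlock}, $M$ passes $\intr T$.

If $N$ passes $\intr T$, then some trace of $T$ is a play of $\intr N^\dagger$. By
Proposition~\ref{prop:sound}, its position is that of a configuration of $\alpha$
containing the final answer. By Lemma~\ref{lem:deadlock}, $N$ passes $\alpha$. So
Lemma~\ref{lem:criterion} applies.
\end{proof}

Proposition~\ref{prop:sub} and Theorems~\ref{th:adequacy}, \ref{th:state}
and~\ref{th:pure} together prove Theorem~\ref{th:main}.

\section{Conclusion}

The four full abstraction results come from two ways of turning a run into a context.
With interference, a counter reproduces the order of the run. Without it, visibility
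makes the order irrelevant, and determinism lets one term serve all the copies of an
argument.

Section~\ref{sec:pure} never uses pre-innocence. So the larger category of
well-bracketed, deterministic and visible strategies is already intensionally fully
abstract for $\PCFpar$. Pre-innocence constrains the causal shape of strategies, but
relaxing it gives tests no further power over programs. The other results of
\cite{CC24}, such as finite definability up to positions and the functors to other
models, have their own interest and are not reproved here.

\end{document}
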